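\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\OSU}{\Omega^{SU}}
\newcommand{\td}{\operatorname{td}}

\title{Calabi--Yau manifolds in $SU$-bordism:\\ an analogue of Milnor's theorem and the positivity of genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
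\maketitle

\begin{abstract}
Limonchenko, L\"u and Panov asked which $SU$-bordism classes are represented by Calabi--Yau manifolds.
Allowing disjoint unions, as in Milnor's theorem for complex bordism, we answer the question in odd complex dimension, and in even complex dimension up to multiplication by K3 surfaces.
For odd $n\ge3$, every class in $\OSU_{2n}$ is represented by a disjoint union of simply connected projective manifolds with holonomy $SU(n)$.
For even $n$, the product of a class with a sufficiently high power of the K3 surface is represented by a Calabi--Yau manifold if and only if the class has positive Todd genus or vanishing Pontryagin numbers.
The main step is a rigidity theorem: up to scaling, the Todd genus is the only genus that is nonnegative on all simply connected Calabi--Yau manifolds with full holonomy.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

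By a theorem of Milnor, every complex bordism class of positive dimension contains a smooth projective variety, possibly disconnected \cite[p.~130]{Sto}.
The Chern numbers of such varieties therefore satisfy only the congruences imposed by topology.
For manifolds with vanishing first Chern class the relevant ring is the special unitary bordism ring $\OSU$, whose structure was determined by Novikov, Conner and Floyd, Wall and Stong; see \cite{CF,Sto,CLP}.
In particular $\OSU[\frac12]=\ZZ[\frac12][y_2,y_3,\ldots]$, where $y_n$ has complex dimension $n$ and is detected by the Milnor number $s_n$, the $n$-th power sum of the Chern roots.

Limonchenko, L\"u and Panov asked which classes in $\OSU$ are represented by Calabi--Yau manifolds \cite[\S2]{LLP}, and the question is taken up again in the survey \cite{CLP}.
They wrote each $y_n$ as an integral linear combination of Calabi--Yau hypersurfaces in products of projective spaces.
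All these hypersurfaces have $s_n<0$, so negative coefficients are unavoidable, and they proposed as the next step to decide whether both signs of the generators can be represented.
This is false for $n=2$ \cite{Mos}, and true for $n=3$ and $n=4$ by examples from toric geometry \cite{LLP,CLP}.

The difficulty is one of positivity.
Milnor's argument produces both signs of a generator in each dimension.
In even dimension this cannot be enough for Calabi--Yau manifolds, because their Todd genus is nonnegative.
One has to find out whether their Chern numbers obey any further linear inequality.
We show that there is none in odd dimension, and that in even dimension no further inequality persists under multiplication by K3 surfaces.

Call a class in $\OSU_{2n}$ \emph{Calabi--Yau} if it is represented by a compact K\"ahler manifold with $c_1=0$, not necessarily connected.
A \emph{strict Calabi--Yau $n$-fold}, for $n\ge2$, is a connected and simply connected projective manifold $X$ with $K_X\sim0$ and $H^i(X,\OO_X)=0$ for $0<i<n$; its Ricci-flat K\"ahler metrics have holonomy $SU(n)$ \cite{Bea}.
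Call a class \emph{strict} if it is represented by a disjoint union of strict Calabi--Yau manifolds.

\begin{theorem}[Main results]\label{thm:main}
Let $n\ge2$ and $\alpha\in\OSU_{2n}$.
\begin{enumerate}
\item If $n$ is odd, then $\alpha$ is strict.
(Proposition~\ref{prop:odd}.)
\item If $n$ is even and $\td(\alpha)>0$, then $\alpha\cdot[K3]^N$ is strict for all sufficiently large $N$.
(Proposition~\ref{prop:even}.)
\item Let $n$ be even. Whether $\alpha$ is Calabi--Yau depends only on its Pontryagin numbers, and both $\alpha$ and $-\alpha$ are Calabi--Yau exactly when these numbers vanish.
The class $\alpha\cdot[K3]^N$ is Calabi--Yau for some $N\ge0$ if and only if either $\td(\alpha)>0$ or all Pontryagin numbers of $\alpha$ vanish.
(Proposition~\ref{prop:pontryagin} and Corollary~\ref{cor:stable}.)
\item A ring homomorphism $\varphi:\OSU\to\RR$ is nonnegative on all strict Calabi--Yau manifolds if and only if there is $\lambda\ge0$ such that $\varphi=\lambda^{m}\td$ on $\OSU_{2m}$ for all $m\ge1$.
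(Theorem~\ref{thm:rigidity} and Corollary~\ref{cor:genus}.)
\end{enumerate}
\end{theorem}

Part (1) includes the torsion classes.
It implies that for odd $n\ge3$ a linear combination of Chern numbers which is nonzero on $\OSU_{2n}$ takes both signs on connected strict Calabi--Yau $n$-folds.
We also obtain strict polynomial generators of both signs in every dimension $n\ge3$ (Corollary~\ref{cor:generators}).

The manifolds come from the construction of Borcea and Voisin \cite{Bor,Voi}, in the iterated form used by Cynk and Hulek \cite{CH}.
It defines a commutative product on complex bordism which is not associative, since the two ways of bracketing give different birational models (Section~\ref{sec:BV}).
The powers of the K3 surface turn out to be interior points of the resulting cones (Section~\ref{sec:interior}).
This allows us to use the method of pure states, which goes back to Kadison \cite{Kad} and was applied by Handelman \cite{Han} and by Burgdorf, Scheiderer and Schweighofer \cite{BSS} to positivity theorems of P\'olya type.
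It shows that a nonnegative genus cannot detect the failure of associativity.
Such a genus is therefore elliptic, and Pringsheim's theorem on power series with nonnegative coefficients leaves only the Todd genus (Section~\ref{sec:positive}).
The relation between elliptic genera, flops and the functional equation of a blowup is due to Totaro \cite{Tot}, Wang \cite{Wan} and Borisov and Libgober \cite{BL}.

\paragraph{Convention.}
We work over $\CC$, and dimensions are complex except in the subscripts of $\Omega^U_*$ and $\OSU_*$.
Cones are convex and are not assumed closed.
We write $[t^k]f$ for the coefficient of $t^k$ in $f$.
Pringsheim's theorem states that a power series with nonnegative coefficients and radius of convergence $0<r<\infty$ is singular at the point $r$.

\section{Double covers and the Borcea--Voisin product}\label{sec:BV}

\subsection{Bordism rings and twisted genera}\label{sec:bordism}

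We use the following classical facts; see \cite{CF,Sto} and the survey \cite{CLP}.
\begin{enumerate}
\item[(B1)] The group $\Omega^U_{2m}$ is generated by products of projective spaces and smooth hypersurfaces of bidegree $(1,1)$ in $\PP^i\times\PP^j$.
These products are rational and have very ample anticanonical class.
\item[(B2)] The groups $\OSU_{2m}$ are finitely generated, and torsion-free for even $m$.
The kernel of $\OSU\to\Omega^U$ is the torsion subgroup, and $\OSU\otimes\QQ=\QQ[y_2,y_3,\ldots]$ with $s_m(y_m)\ne0$.
\item[(B3)] The homomorphism $\Omega^U_{2m+2}\to\OSU_{2m}$ that sends a manifold to the submanifold dual to $c_1$ is surjective for odd $m$.
This follows from the Conner--Floyd exact sequence, since $\OSU_{2m+1}=0$.
\end{enumerate}
Put $U_m=\Omega^U_{2m}\otimes\RR$ and $S_m=\OSU_{2m}\otimes\RR$, and
\[
P=[\PP^1],\qquad e_m=P^m,\qquad \kappa=\tfrac12[K3].
\]
Then $U=\bigoplus U_m$ is the polynomial ring $S[P]$ over $S=\bigoplus S_m$.

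For a series $h(t)=t+h_3t^3+h_4t^4+\cdots\in\CC[[t]]$ put $v=1/h$, and let
\[
\varphi_h(Y)=\int_Y\prod_i\frac{\xi_i}{h(\xi_i)},
\]
where the $\xi_i$ are the Chern roots of $Y$.
Since $\varphi_h(y_m)+h_{m+1}s_m(y_m)$ is a polynomial in $h_3,\ldots,h_m$, every $\RR$-algebra homomorphism $S\to\CC$ equals $\varphi_h$ for a unique $h$.
It vanishes in odd dimensions exactly when $h$ is odd.
We have $\varphi_h(\kappa)=24h_3$, and the Todd genus on $S$ corresponds to $h=2\sinh(t/2)$.

For $\gamma\in t^{-1}\CC[[t]]$ define a linear form on $U$ by
\[
I_\gamma(Y)=\int_Yh(a)\gamma(a)\prod_i\frac{\xi_i}{h(\xi_i)},\qquad a=2c_1(Y).
\]
The series $h$ is suppressed from the notation.
For $y\in S$ and $w\in U$,
\begin{equation}\label{eq:I}
I_\gamma(yw)=\varphi_h(y)I_\gamma(w),\qquad I_\gamma(e_m)=4^m\,m!\,[t^m](h\gamma).
\end{equation}
Since $U=S[P]$, every linear map $\psi:U\to\CC$ with $\psi(yw)=\varphi_h(y)\psi(w)$ is of the form $I_\gamma$.
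As $h$ and $\gamma$ vary, these forms separate the points of $U$.

\subsection{Branched pairs and their products}

\begin{definition}
A \emph{branched pair} is a smooth projective rational variety $Z$ of positive dimension together with a smooth divisor $B\in|{-2K_Z}|$.
We write $X_Z$ for the double cover of $Z$ branched along $B$.
\end{definition}

The variety $X_Z$ is smooth and connected and has trivial canonical class.
Its structure sheaf pushes forward to $\OO_Z\oplus\omega_Z$, so $H^i(\OO_{X_Z})=0$ for $0<i<\dim Z$.
By (B1), the classes $[Z]$ of branched pairs generate $\Omega^U_{2m}$ for $m\ge1$.
A rational elliptic surface $R$ with a section, together with two smooth fibers, is a branched pair.
It has $c_1^2=0$ and $c_2=12$, so $[R]=\kappa$.

The cover $X_Z$ is the zero locus of a section of $\omega_Z^{-2}$ in the total space of $\omega_Z^{-1}$.
Hence $[X_Z]=D[Z]$, where $D:U\to S$ is the linear map determined by
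\begin{equation}\label{eq:D}
\varphi_h(Dw)=2I_{\gamma_0}(w),\qquad \gamma_0(t)=\tfrac12v(t/2).
\end{equation}
By \eqref{eq:I} the map $D$ is $S$-linear, and $D(y)=2y$ for $y\in S$.
In particular it is surjective.
Also $DP=0$, because $S_1=0$.

\paragraph{The product.}
For branched pairs $(Z_1,B_1)$ and $(Z_2,B_2)$, let $Z_1\circ Z_2$ be the blowup of $Z_1\times Z_2$ along $B_1\times B_2$.
The strict transforms of $B_1\times Z_2$ and $Z_1\times B_2$ are smooth and disjoint, and their sum $B$ lies in $|{-2K}|$.
Thus $Z_1\circ Z_2$ is again a branched pair.

\begin{lemma}\label{lem:strict}
The double cover $X_{Z_1\circ Z_2}$ is a strict Calabi--Yau manifold.
\end{lemma}

\begin{proof}
Only simple connectedness remains to be shown.
Put $Z=Z_1\circ Z_2$.
The group $G=\pi_1(Z\setminus B)$ is a quotient of $\pi_1(Z_1\setminus B_1)\times\pi_1(Z_2\setminus B_2)$, and each factor is generated by meridians because $Z_i$ is simply connected.
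For any meridians $\mu_1$ of $B_1$ and $\mu_2$ of $B_2$, the loop $(\mu_1,\mu_2)$ is a meridian of the exceptional divisor, so it is trivial in $G$.
Hence $G$ is generated by one meridian $\mu$ of $B$.
The fundamental group of the double cover of $Z\setminus B$ is generated by $\mu^2$.
This is a meridian of the ramification divisor, so it is trivial in $X_Z$.
\end{proof}

Let $a,b$ be the classes of $B_1,B_2$, let $\pi$ be the blowup, and let $E$ be its exceptional divisor.
The center is a stratum of a simple normal crossing divisor, so the logarithmic tangent bundle pulls back.
In $K$-theory this gives
\begin{equation}\label{eq:tangent}
T_{Z_1\circ Z_2}=\pi^*T_{Z_1\times Z_2}+\OO(a-E)+\OO(b-E)+\OO(E)-\OO(a)-\OO(b)-\OO .
\end{equation}
From $(a-E)(b-E)=0$, $\pi_*1=1$ and $\pi_*E=0$ we obtain, for any polynomial $F$ with coefficients pulled back from $Z_1\times Z_2$,
\begin{equation}\label{eq:push}
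\pi_*F(E)=\frac{aF(b)-bF(a)}{a-b},
\end{equation}
the division being formal.

\begin{proposition}\label{prop:product}
The operation $\circ$ induces a commutative $S$-bilinear product on $U$ with identity $1$.
It is characterized by
\begin{equation}\label{eq:product}
I_\gamma([Y_1]\circ[Y_2])=\int_{Y_1\times Y_2}\bigl(h(a)\gamma(a-b)+h(b)\gamma(b-a)\bigr)\prod_i\frac{\xi_i}{h(\xi_i)},
\end{equation}
where $a=2c_1(Y_1)$ and $b=2c_1(Y_2)$.
In particular $y\circ w=yw$ for $y\in S$.
\end{proposition}

\begin{proof}
Put $Q(t)=t/h(t)$.
For branched pairs, apply \eqref{eq:push} to
\[
F(E)=(h\gamma)(a+b-2E)\,\frac{Q(a-E)Q(b-E)Q(E)}{Q(a)Q(b)} .
\]
Then $aF(b)/(a-b)=h(a)\gamma(a-b)$, and the other term is symmetric.
This gives \eqref{eq:product}.
Its right side is bilinear in the Chern numbers of $Y_1$ and $Y_2$, and branched pairs span $U$ in positive dimensions, so it defines a product there.
If $Y_2$ is a point the right side is $I_\gamma(Y_1)$, so we may adjoin $1$ as an identity.
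Multiplying $Y_1$ by an $SU$-manifold of class $y$ multiplies the right side by $\varphi_h(y)$, which proves $S$-bilinearity.
\end{proof}

\section{An interior point and the odd-dimensional case}\label{sec:interior}

\subsection{The cone of branched pairs}

Let $\cC_m\subset U_m$ be the cone spanned by the branched pairs of dimension $m$.
Let $\cC'_m\subset\cC_m$ be the cone spanned by those of the form $Z_1\circ Z_2$.
Put
\[
z_{2k}=\kappa^k,\qquad z_{2k+1}=\kappa^kP .
\]
Since $[R\circ Z]=\kappa[Z]$, we have $z_m\in\cC_m$ for $m\ge1$ and $z_m\in\cC'_m$ for $m\ge3$.

\begin{lemma}\label{lem:span}
The subspaces $U_i\circ U_j$ with $i+j=m$ and $i,j\ge1$ span $U_m$ if $m\ge4$.
For $m=3$ they span the kernel of $s_3-16c_1^3$.
\end{lemma}

\begin{proof}
Their span contains $\sum_{0<i<m}S_iU_{m-i}$.
The quotient of $U_m$ by this sum has basis $y_m,e_m$, and the Chern numbers $(2c_1)^m$ and $s_m$ form a basis of its dual.
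Let $p_{ij}$ be the coefficient of $a^ib^j$ in
\[
p(a,b)=a(a-b)^{m-1}+b(b-a)^{m-1}.
\]
By \eqref{eq:tangent} and \eqref{eq:push}, the classes $(2c_1)^m$ and $s_m$ of $Z_1\circ Z_2$ push forward to $p(a,b)$ and to $p(a,b)-(a^{m+1}-b^{m+1})/(a-b)$, respectively.
Therefore
\[
\bigl((2c_1)^m,\ s_m\bigr)(e_i\circ e_j)=4^m\,i!\,j!\,(p_{ij},\ p_{ij}-1).
\]
Now $p=(a-b)^m$ for even $m$, and $p=(a+b)(a-b)^{m-1}$ for odd $m$.
For $m\ge4$ we get $p_{m-1,1}<0<p_{m-2,2}$, so $e_{m-1}\circ e_1$ and $e_{m-2}\circ e_2$ span the quotient.
For $m=3$ the span has basis $\kappa P$, $e_2\circ e_1$, and $p_{21}=-1$.
Both classes satisfy $s_3=2(2c_1)^3$, and $\dim U_3=3$.
\end{proof}

\begin{proposition}\label{prop:interior}
The class $z_m$ is an interior point of $\cC_m$ for $m\ge1$, and of $\cC'_m$ for $m\ge4$.
\end{proposition}

\begin{proof}
We must show that a linear form $f$ on $U_m$ which is nonnegative on the cone and vanishes at $z_m$ is zero.
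This is clear for $m=1$.
For $m=2$ the form $f$ is a multiple of $c_1^2$, which equals $9$ on $\PP^2$ and $-8$ on $\PP^1\circ\PP^1$; hence $f=0$.

\emph{The inductive step.}
Let $m\ge3$, and suppose $f\ge0$ on $\cC'_m$ and $f(z_m)=0$.
Take $i,j\ge1$ with $i+j=m$, and assume first that $f(z_i\circ z_j)=0$.
The form $w\mapsto f(w\circ z_j)$ is nonnegative on $\cC_i$ and vanishes at $z_i$, so it is zero by induction.
For each branched pair $Z$ of dimension $i$, the form $w\mapsto f([Z]\circ w)$ is then nonnegative on $\cC_j$ and vanishes at $z_j$, so it is zero too.
Thus $f$ vanishes on $U_i\circ U_j$.

If $i$ or $j$ is even, the assumption holds because $z_i\circ z_j=z_m$.
If both are odd, it holds because $z_i\circ z_j=z_{m-2}\circ(P\circ P)$ lies in $U_{m-2}\circ U_2$, which has just been treated.
For $m\ge4$, Lemma~\ref{lem:span} now gives $f=0$.

\emph{Dimension three.}
Here $f$ is a multiple of $s_3-16c_1^3$, and we need branched pairs on which this number has either sign.
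It is negative on $\PP^3$.
For the other sign, consider the pencil spanned by the smooth quartic $\Sigma=\{x_0^4-x_1^4=x_2^4-x_3^4\}$ and the four planes $\{x_0^4=x_1^4\}$.
Its base scheme is the sum of 16 lines on $\Sigma$.
Blow up these lines one after another.
At each step the strict transform of $\Sigma$ is isomorphic to $\Sigma$, the pencil remains anticanonical, and one line disappears from the base scheme.
The resulting threefold has a base-point-free anticanonical pencil, and two general members make it a branched pair.
It has $c_1^3=0$, $c_1c_2=24$ and $c_3=4+2\cdot16=36$.
Hence $s_3-16c_1^3=3c_3-3c_1c_2=36>0$.
\end{proof}

\subsection{Odd dimensions and polynomial generators}

\begin{lemma}\label{lem:monoid}
Let $\cM$ be a submonoid generating a finitely generated abelian group $G$.
Suppose that the image of $\beta\in G$ is interior to the cone spanned by $\cM$ in $G\otimes\RR$.
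\begin{enumerate}
\item For each $\mu\in\cM$ there is $r\ge1$ with $r\beta-\mu\in\cM$.
\item We have $k\beta\in\cM$ for all sufficiently large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a large integer $d$, the image of $d\beta-\mu$ lies in the cone.
It is a rational point, hence a nonnegative rational combination of elements of $\cM$.
Clearing denominators and torsion gives $d'(d\beta-\mu)\in\cM$ for some $d'\ge1$.
Add $(d'-1)\mu$.

(2) Write $\beta=\mu_1-\mu_2$ with $\mu_i\in\cM$, and choose $r$ with $r\beta-\mu_2\in\cM$.
Then $r\beta$ and $(r+1)\beta$ both lie in $\cM$.
\end{proof}

\begin{proposition}\label{prop:odd}
For odd $n\ge3$, every class in $\OSU_{2n}$ is strict.
\end{proposition}

\begin{proof}
Let $\cM$ be the monoid of strict classes.
A smooth anticanonical divisor in one of the $(n+1)$-folds of (B1) is strict by the Lefschetz theorem, and its $SU$-structure is unique because it is simply connected.
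By (B3), $\cM$ generates $\OSU_{2n}$.

By Lemma~\ref{lem:strict}, the cone spanned by $\cM$ contains $D(\cC'_n)$.
For $n\ge5$, Proposition~\ref{prop:interior} and the surjectivity of $D$ show that $Dz_n=\kappa^{(n-1)/2}DP=0$ is an interior point.
For $n=3$ the space $S_3$ is a line.
The double covers of $\PP^2\circ\PP^1$ and $(\PP^1\circ\PP^1)\circ\PP^1$ are the Borcea--Voisin threefolds with Euler numbers $-108$ and $96$, so $0$ is again interior.
Lemma~\ref{lem:monoid}(1) with $\beta=0$ shows that $\cM$ is a group.
\end{proof}

\begin{corollary}\label{cor:generators}
For every $n\ge3$ there are strict classes with Milnor numbers $s_n(y_n)$ and $-s_n(y_n)$, where $y_n$ is the polynomial generator of \cite{LLP}.
\end{corollary}

\begin{proof}
We may assume that $n$ is even.
By \cite{LLP}, $y_n$ is a difference of strict classes.
The class $\beta=Dz_n=2\kappa^{n/2}$ is strict and interior to $D(\cC'_n)$, and $s_n(\beta)=0$.
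By Lemma~\ref{lem:monoid}(1), both $r\beta+y_n$ and $r\beta-y_n$ are strict for large $r$.
\end{proof}

\subsection{Reduction to Pontryagin numbers}

We recall the ring of $c_1$-spherical bordism; see \cite{CF}, \cite[Ch.~X]{Sto} and \cite[\S\S5--7]{CLP}.
It is a subgroup $\cW\subset\Omega^U$ with a modified product, for which
\[
\cW=\ZZ[x_1,x_3,x_4,\ldots],\qquad \dim x_i=i .
\]
It has a differential $\partial$ with
\[
\partial(fg)=f\,\partial g+g\,\partial f-x_1\,\partial f\,\partial g,\qquad
\partial x_1=2,\qquad \partial x_{2k}=x_{2k-1}\quad(k\ge2).
\]
The forgetful map $\OSU\to\cW$ is a ring homomorphism, and its image lies between the boundaries and the cycles.
The homology of $\cW$ is a polynomial algebra over $\mathbb F_2$ with one generator in each of the dimensions $2,8,12,16,\ldots$

\begin{proposition}\label{prop:pontryagin}
Let $n\ge2$ be even and $\alpha\in\OSU_{2n}$.
\begin{enumerate}
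\item If the Pontryagin numbers of $\alpha$ vanish, then $\alpha$ is represented by a disjoint union of products of two strict Calabi--Yau manifolds of odd dimension.
\item If $\alpha$ is Calabi--Yau, then $\td(\alpha)\ge0$, and equality forces all Pontryagin numbers to vanish.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The ideal $J=(x_3,x_5,\ldots)$ is stable under $\partial$.
In $\cW/J=\ZZ[x_1,x_4,x_6,\ldots]$ we have $\partial f=0$ and $\partial(x_1f)=2f$ for every $f$ of even dimension.
So $\cW/J$ has no nonzero cycles of odd dimension, and its homology is $\mathbb F_2[x_1^2,x_4,x_6,\ldots]$.
The monomials in the cycles
\[
x_1^2,\qquad x_{2k}^2-x_1x_{2k-1}x_{2k}\quad(k\ge2)
\]
have independent images in this homology.
By counting dimensions they form a basis of the homology of $\cW$.
Consequently every cycle lying in $J$ is a boundary.

The map $\OSU\otimes\QQ\to\Omega^{SO}\otimes\QQ$ kills the $y_{2k+1}$ and sends the $y_{2k}$ to polynomial generators.
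Hence a nonzero multiple of $\alpha$ lies in the ideal generated by the classes of odd dimension.
These classes vanish in the torsion-free ring $\cW/J$, so $\alpha\in J$.
Thus $\alpha$ is a boundary, and we may write
\[
\alpha=\partial\Bigl(x_1f+\sum_{k\ge2}x_{2k-1}g_k\Bigr),\qquad f\in\ZZ[x_1^2,x_4,x_6,\ldots].
\]
Reduction modulo $J$ gives $f=0$, so $\alpha=\sum\partial x_{2k}\cdot\partial g_k$.
Each factor comes from an $SU$-class of odd dimension, and a factor of dimension 1 is zero in $\cW$.
By (B2) the equality holds in $\OSU_{2n}$, and Proposition~\ref{prop:odd} applies.

(2) Each component of a representative has a finite \'etale cover which is a product of a torus, strict Calabi--Yau manifolds and irreducible symplectic manifolds \cite{Bea}.
The Todd genus of this product is positive unless there is a torus of positive dimension or a factor of odd dimension.
In those cases all its Pontryagin numbers vanish, and so does its Todd genus.
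\end{proof}

\section{Positive genera}\label{sec:positive}

\subsection{States}

Let $V$ be a real vector space and $\cK\subset V$ a cone.
An element $u\in\cK$ is an \emph{order unit} if for each $w\in V$ we have $Cu\pm w\in\cK$ for large $C$.
A \emph{state} is a linear form $\ell$ with $\ell\ge0$ on $\cK$ and $\ell(u)=1$.
The states form a convex set which is compact for pointwise convergence.
By the Krein--Milman theorem it is the closed convex hull of its extreme points, the \emph{pure states}.
Call a linear operator $T$ on $V$ \emph{bounded} if $C+T$ and $C-T$ preserve $\cK$ for some $C>0$.
The next lemma is the standard argument of \cite{Kad,Han,BSS}; note that it involves no associativity.

\begin{lemma}\label{lem:states}
Let $T$ and $T'$ be bounded.
Every pure state $\psi$ satisfies $\psi(Tw)=\psi(Tu)\psi(w)$.
Every state $\ell$ satisfies $\ell(TT'w)=\ell(T'Tw)$ for $w\in V$, and $\ell(T^2w)\ge0$ for $w\in\cK$.
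\end{lemma}

\begin{proof}
A linear form which is nonnegative on $\cK$ is a nonnegative multiple of a state, since it is zero if it vanishes at $u$.
Write $2C\psi(w)=\psi((C+T)w)+\psi((C-T)w)$.
By extremality both summands are proportional to $\psi$, which gives the first assertion.
The other two follow for pure states, and pass to closed convex hulls.
\end{proof}

\paragraph{The three ordered spaces.}
Put
\[
V^+=U_{\rm even}/(\kappa-1),\qquad V^-=U_{\rm odd}/(\kappa-1),\qquad A=S_{\rm even}/(\kappa-1).
\]
Each is the increasing union of the corresponding graded pieces under multiplication by $\kappa$.
The product $\circ$ and the map $D$ descend to these quotients.
Since $\kappa\,\cC_m\subset\cC_{m+2}$, the unions of the $\cC_m$ are cones $\cC^\pm\subset V^\pm$.
By Proposition~\ref{prop:interior} they have order units $1$ and $P$, respectively.

For $w\in V^+$ we have $C\pm w\in\cC^+$ for large $C$, so the operator $w'\mapsto w\circ w'$ is bounded on both $V^+$ and $V^-$.
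In particular every pure state of $V^+$ is multiplicative for $\circ$.

We order $A$ by the cone $\cK=D(\cC^+)$, which has order unit $1$.
Multiplication by $y\in A$ is bounded, since $(C\pm y)Dw=D((C\pm y)\circ w)$.
Hence the pure states of $A$ are positive genera in the following sense.

\begin{definition}
A \emph{positive genus} is an $\RR$-algebra homomorphism $\varphi:A\to\RR$ which is nonnegative on $\cK$.
\end{definition}

The Todd genus is positive, since $\td(\kappa)=1$ and $\td(X_Z)=2$ in even dimensions.

\begin{theorem}\label{thm:rigidity}
The Todd genus is the only positive genus.
\end{theorem}

The proof occupies the rest of this section.
We fix a positive genus $\varphi$ and put
\[
\ell(w)=\tfrac12\varphi(Dw).
\]
This is a state of $V^+$ which restricts to $\varphi$ on $A$.
The double cover of $\PP^1\circ\PP^1$ is a K3 surface, so $\ell(P\circ P)=1$.
Therefore $w\mapsto\ell(w\circ P)$ is a state of $V^-$.

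\subsection{Vanishing in odd dimensions}

\begin{proposition}\label{prop:oriented}
We have $\varphi=\varphi_h$ for an odd real series $h$ with $h_3=1/24$.
\end{proposition}

\begin{proof}
It suffices to prove that $\varphi(y^2)=0$ for every $y\in S$ of odd dimension.
Indeed, $\varphi$ then kills all products of two odd classes and extends by zero to $S$.
Suppose instead that $\varphi(y^2)=\eta^2$ with $\eta\in\CC^*$.
The rule $\varphi(y')=\varphi(yy')/\eta$ for odd $y'$ extends $\varphi$ to a homomorphism $S\to\CC$.
Thus $\varphi=\varphi_h$, and $h$ is not odd because $\varphi(y)=\eta$.

\emph{A functional equation.}
Consider the states $\psi$ of $V^+$ such that $\psi((x-\varphi(x))^2)=0$ for all $x\in A$.
By Lemma~\ref{lem:states} they form a closed face, which contains $\ell$.
Let $\mathcal E$ be the set of extreme points of this face, so that $\ell$ lies in the closed convex hull of $\mathcal E$.
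Each $\psi\in\mathcal E$ is pure, hence multiplicative, and so it restricts to $\varphi$ on $A$.
Extend it by $\psi(w)=\psi(yw)/\eta$ for $w$ of odd dimension.
By $S$-bilinearity the extension is multiplicative for $\circ$ on all of $U$, and it agrees with $\varphi_h$ on $S$.
Hence
\[
\psi=I_\gamma,\qquad \gamma(t)=t^{-1}+c+O(t),\qquad 4c=\psi(P).
\]
By \eqref{eq:I} and \eqref{eq:product}, the identities $\psi(e_i\circ e_j)=\psi(e_i)\psi(e_j)$ say that
\begin{equation}\label{eq:FE}
\gamma(a)\gamma(b)=\gamma(a-b)v(b)+\gamma(b-a)v(a).
\end{equation}
Write $\check f(t)=f(-t)$, and let a prime denote $d/dt$.
Taking the constant term in $b$, and then setting $b=a$, we obtain
\begin{equation}\label{eq:gamma}
\gamma'=-c\gamma+v\check\gamma,\qquad \gamma^2=-v'+2cv .
\end{equation}

\emph{Both signs of $c$ occur.}
The number $16c^2=\psi(P\circ P)$ is nonnegative and bounded on $\mathcal E$, so $c$ is real and bounded.
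If $c$ had a constant weak sign on $\mathcal E$, there would be a real constant $C$ with
\[
\psi(P\circ P)\le C\,\operatorname{Re}\bigl(\psi(yP)/\eta\bigr)\qquad(\psi\in\mathcal E).
\]
This inequality would also hold for $\ell$.
But $\ell(P\circ P)=1$, while $\ell(yP)=0$ because $DP=0$.
Hence $\mathcal E$ contains a state with $c>0$ and a state with $c<0$.

For even $m$ we have $\psi(e_m)\ge0$, and for odd $m$ we have $4c\,\psi(e_m)=\psi(P\circ e_m)\ge0$.
Moreover \eqref{eq:gamma} gives $(h\gamma)^2=h'+2ch$.
By \eqref{eq:I}, there are therefore real numbers $c_+>0>c_-$ such that
\begin{equation}\label{eq:twosides}
(h'+2c_+h)(t)\quad\text{and}\quad(h'+2c_-h)(-t)\quad\text{have nonnegative coefficients.}
\end{equation}

\emph{The poles of $h$.}
We next show that $v$ solves a Lam\'e equation, as for the genera of Krichever \cite{Kri}.
Differentiating the second equation of \eqref{eq:gamma} and using the first gives $v''=(4c^2-2\gamma\check\gamma)v$.
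The same equations give
\[
(\gamma\check\gamma)'=v\check\gamma^2-\check v\gamma^2=(v\check v)'.
\]
Put $p=-v\check v=t^{-2}+\cdots$, an even series.
Then $v$ and $\check v$ both solve $f''=(2p+k)f$ for some constant $k$.
Their Wronskian $\omega=v'\check v-v\check v'$ is constant, and $\omega\ne0$ because $h$ is not odd.
Also $(v'\check v')'=-(2p+k)p'$, so $v'\check v'=-(p^2+kp+k_1)$ for a constant $k_1$.
It follows that
\[
p'^2=4p(p^2+kp+k_1)+\omega^2,\qquad \frac{h'}h=\frac{\omega-p'}{2p}.
\]
By the first equation, $p+k/3$ is a Weierstrass function, possibly degenerate.
Thus $p$ is meromorphic on $\CC$, and $(p,p')$ maps $\CC$ onto the smooth locus of the projective cubic.
This locus contains the two points $(0,\pm\omega)$.

By the second equation, $h'/h$ has only simple poles.
Its residue is $1$ at the poles of $p$ and $-1$ on the nonempty discrete set
\[
\Pi=\{t\in\CC\mid p(t)=0,\ p'(t)=-\omega\}.
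\]
So $h$ is meromorphic on $\CC$ with pole set $\Pi$, and so is $h'+2c_\pm h$.
Let $r$ be the least modulus of a point of $\Pi$.
Pringsheim's theorem and \eqref{eq:twosides} show that both $r$ and $-r$ belong to $\Pi$.
This is impossible, since $p'$ is odd and $\omega\ne0$.
\end{proof}

\subsection{Ellipticity}

\begin{proposition}\label{prop:elliptic}
The series $h$ satisfies
\begin{equation}\label{eq:ochanine}
h'^2=1+2\delta h^2+\varepsilon h^4,\qquad \delta=\tfrac18,
\end{equation}
for some $\varepsilon\in\RR$.
\end{proposition}

\begin{proof}
For $m\ge0$ put
\[
\Delta_m=(e_m\circ e_2)\circ e_4-(e_m\circ e_4)\circ e_2 .
\]
Apply Lemma~\ref{lem:states} to multiplication by $e_2$ and by $e_4$, and to our states of $V^+$ and $V^-$.
We obtain
\begin{equation}\label{eq:associator}
\varphi_h(D\Delta_m)=0\quad(m\text{ even}),\qquad
\varphi_h\bigl(D(\Delta_m\circ P)\bigr)=0\quad(m\text{ odd}).
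\end{equation}
By Lemma~\ref{lem:determined} in the appendix, an odd series with $h_3\ne0$ satisfying \eqref{eq:associator} is determined by $h_3$ and $h_5$.

The odd solution $\tilde h=t+\cdots$ of \eqref{eq:ochanine} has $\tilde h_3=\delta/3=1/24$ and $\tilde h_5=(\delta^2+3\varepsilon)/30$.
Choose $\varepsilon$ so that $\tilde h_5=h_5$.
The genus $\varphi_{\tilde h}$ is an elliptic genus of Ochanine \cite{Och}, and is a specialization of the complex elliptic genus.
Birational projective manifolds with trivial canonical class have the same complex elliptic genus \cite{BL,Wan}.
Each class in \eqref{eq:associator} is a difference of two such manifolds, both birational to one double cover of a product of projective lines.
Hence $\tilde h$ satisfies \eqref{eq:associator}, and $h=\tilde h$.
\end{proof}

\subsection{The Todd genus}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
We must show that $\varepsilon=0$ in \eqref{eq:ochanine}, for then $h=2\sinh(t/2)$.

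\emph{Two eigenfunctions.}
Consider the bounded operator $Tw=\frac18\,w\circ e_2$ on $V^+$.
For odd $\gamma$, taking the coefficient of $b^2$ in \eqref{eq:product} gives
\[
I_\gamma(Tw)=I_{2L\gamma}(w),\qquad L=\partial_t^2+2v(t)\partial_t .
\]
Choose $\rho\in\CC$ with $\rho^2=\varepsilon$, and put
\[
s=t/2,\qquad H=h(s),\qquad \gamma_\pm=\tfrac12(H^{-1}\pm\rho H).
\]
In the rest of the proof a prime denotes $d/ds$.
We have $L=\frac14\partial_s^2+v(2s)\partial_s$, and Euler's duplication formula reads $h(2s)=2HH'/(1-\rho^2H^4)$.
For $f=H^{-1}+\rho H$, equation \eqref{eq:ochanine} gives
\[
f''=2\delta f+\frac{2(1+\rho^3H^6)}{H^3},\qquad
v(2s)f'=-\frac{(1-\rho^2H^4)(1-\rho H^2)}{2H^3}.
\]
Hence $2Lf=(\delta+\rho)f$.
Replacing $\rho$ by $-\rho$, we obtain $2L\gamma_\pm=(\delta\pm\rho)\gamma_\pm$.

By \eqref{eq:D}, $\ell=\frac12(I_{\gamma_+}+I_{\gamma_-})$.
Thus $\varepsilon=\ell((T-\delta)^21)\ge0$ by Lemma~\ref{lem:states}.
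Suppose that $\varepsilon>0$, and take $\rho>0$.
The same lemma gives
\begin{equation}\label{eq:minus}
2\rho^2I_{\gamma_-}(w)=\ell\bigl((T-\delta-\rho)^2w\bigr)\ge0\qquad(w\in\cC^+).
\end{equation}

\emph{The contradiction.}
Taking $w=e_{2k}$ in \eqref{eq:minus}, we see that the even series
\[
g(s)=h(2s)\gamma_-=\frac{H'}{1+\rho H^2}
\]
has nonnegative coefficients.
So does $\theta=2\arctan(\sqrt\rho\,H)$, because $\theta'=2\sqrt\rho\,g$.
By \eqref{eq:ochanine},
\[
\theta'^2=4\rho+2(\delta-\rho)\sin^2\theta,\qquad \theta''=(\delta-\rho)\sin2\theta .
\]
The solution of this pendulum equation is real analytic on all of $\RR$, and its derivative is bounded there.
By Pringsheim's theorem the Taylor series of $\theta$ converges everywhere.
A power series with nonnegative coefficients which is bounded on $[0,\infty)$ is constant, so $g=1$.
Then
\[
I_{\gamma_-}([\PP^2])=\int_{\PP^2}\prod_i\frac{\xi_i}{h(\xi_i)}=-3h_3=-\frac18,
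\]
contrary to \eqref{eq:minus}.
Therefore $\varepsilon=0$.
\end{proof}

\section{The even-dimensional case}\label{sec:even}

\begin{proposition}\label{prop:even}
Let $n\ge2$ be even, and let $\alpha\in\OSU_{2n}$ satisfy $\td(\alpha)>0$.
Then $\alpha\cdot[K3]^N$ is strict for all sufficiently large $N$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:rigidity}, $\td$ is the only pure state of $(A,\cK)$, and hence the only state.
The function
\[
\nu(x)=\inf\{C\in\RR\mid C-x\in\cK\}
\]
is finite and sublinear on $A$, and the linear forms bounded above by $\nu$ are exactly the states.
The Hahn--Banach theorem gives $\nu=\td$.
In particular $\nu(-\alpha)<0$, so $\alpha-C\in\cK$ for some $C>0$.
In graded terms, for some $k\ge0$ and $d=n+2k$,
\[
\kappa^k\alpha-C\kappa^{d/2}\in D(\cC_d).
\]
By Proposition~\ref{prop:interior}, $\kappa^{d/2}$ is interior to $D(\cC_d)$.
Hence so is $\kappa^k\alpha$.

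By (B2) we may regard $\OSU_{2d}$ as a lattice in $S_d$.
Let $\cM$ be the submonoid generated by the double covers of branched pairs of dimension $d$.
The group it generates is $D(\Omega^U_{2d})$, which contains
\[
\beta=D(\alpha\cdot[K3]^k)=2^{k+1}\kappa^k\alpha .
\]
By Lemma~\ref{lem:monoid}(2), for every sufficiently large $N>k$ there are branched pairs $Z_i$ with $2^N\kappa^k\alpha=\sum_i[X_{Z_i}]$.
Therefore
\[
\alpha\cdot[K3]^N=\sum_iD\bigl(\kappa^{N-k}[Z_i]\bigr).
\]
Here $\kappa^{N-k}[Z_i]$ is the class of $R\circ(\cdots\circ(R\circ Z_i))$, whose double cover is strict by Lemma~\ref{lem:strict}.
The equality holds integrally by (B2).
\end{proof}

\begin{corollary}\label{cor:stable}
The assertions of Theorem~\ref{thm:main}(3) hold.
\end{corollary}

\begin{proof}
The Calabi--Yau classes form a monoid, so the first two assertions follow from Proposition~\ref{prop:pontryagin}.
In the last one, sufficiency is Proposition~\ref{prop:even} together with Proposition~\ref{prop:pontryagin}(1).
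Conversely, suppose that $\alpha\cdot[K3]^N$ is Calabi--Yau and $\td(\alpha)\le0$.
By Proposition~\ref{prop:pontryagin}(2) this product vanishes in $\Omega^{SO}\otimes\QQ$.
That ring is a domain in which $[K3]\ne0$, so $\alpha$ vanishes there too.
\end{proof}

\begin{corollary}\label{cor:genus}
The assertion of Theorem~\ref{thm:main}(4) holds.
\end{corollary}

\begin{proof}
The rescaled Todd genera are nonnegative on strict Calabi--Yau manifolds.
Conversely, let $\varphi$ have this property, and extend it to $S$.
It vanishes in odd dimensions by Proposition~\ref{prop:odd}.
Write $\varphi(\kappa)=\lambda^2$ with $\lambda\ge0$.

If $\lambda=0$ and $m\ge4$ is even, then $\varphi$ is nonnegative on $D(\cC'_m)$ and vanishes at its interior point $2\kappa^{m/2}$.
So $\varphi$ vanishes in all positive dimensions.
If $\lambda>0$, then $\lambda^2\varphi(X_Z)=\varphi(X_{R\circ Z})\ge0$ for every branched pair $Z$.
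Dividing $\varphi$ by $\lambda^m$ in dimension $m$ gives a positive genus, and Theorem~\ref{thm:rigidity} applies.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The factor $[K3]^N$ cannot be omitted from Theorem~\ref{thm:main}(2).
The class $\kappa^2$ belongs to $\OSU_8$ \cite[p.~266]{Sto} and has Todd genus 1, whereas a strict class of even dimension has even Todd genus.

The proof gives no bound for $N$.
For fixed even $n\ge4$ there are infinitely many classes $\alpha$ with $\td(\alpha)=2$, and a strict representative of $\alpha\cdot[K3]^N$ has exactly $2^N$ components.
An exponent independent of $\alpha$ would therefore produce infinitely many topological types of strict Calabi--Yau manifolds in one dimension.
For the same reason, determining the Calabi--Yau classes of even dimension without stabilization, or the classes with a connected representative, would decide whether Calabi--Yau manifolds of that dimension have bounded Pontryagin or Chern numbers.
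We do not resolve these two questions here.

\appendix

\section{The commutator calculation}\label{app:commutator}

This appendix proves the uniqueness statement used in Proposition~\ref{prop:elliptic}.

\begin{lemma}\label{lem:determined}
An odd series $h=t+h_3t^3+h_5t^5+\cdots$ with $h_3\ne0$ which satisfies \eqref{eq:associator} is determined by $h_3$ and $h_5$.
\end{lemma}

\begin{proof}
Write $v=t^{-1}+v_1t+v_3t^3+\cdots$, so that $v_1=-h_3\ne0$.
We show that $v_1$ and $v_3$ determine $v$.

\emph{The operators.}
By \eqref{eq:product}, $I_\gamma(w\circ e_j)=4^jj!\,I_{A_j\gamma}(w)$, where
\[
A_j\gamma=[b^j]\bigl(\gamma(t-b)+v(t)h(b)\gamma(b-t)\bigr).
\]
On series with $\gamma(-t)=\sigma\gamma(t)$, where $\sigma=\pm1$, the operators $A_2$ and $A_4$ preserve parity.
With $\partial=\partial_t$ they are
\[
2A_2=L:=\partial^2-2\sigma v\partial,\qquad 24A_4=\partial^4-4\sigma v\partial^3+24\sigma v_1v\partial .
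\]
Expanding $L^2$ gives $24A_4=L^2-12v_1L-M$, where
\[
M=4q\partial^2+2q'\partial,\qquad q=v^2-\sigma v'-3v_1 .
\]
The series $\gamma_0=\frac12v(t/2)$ is odd, and $\gamma_1:=-A_1\gamma_0=\gamma_0'+v\gamma_0$ is even.
By \eqref{eq:I} and \eqref{eq:D}, the two conditions \eqref{eq:associator} become
\begin{equation}\label{eq:LM}
[L,M]\gamma_0=0\quad(\sigma=-1),\qquad [L,M]\gamma_1=0\quad(\sigma=+1).
\end{equation}
Give $v_k$ weight $k+1$.
The coefficient of $t^{m-7}$ in the first expression is a homogeneous polynomial of weight $m$ in the $v_k$.
The constant term of the second has weight 8.
A polynomial of weight 8 is a linear combination of $v_7$ and $v_1v_5$ plus a polynomial in $v_1,v_3$.
To find the first two coefficients we compute modulo the ideal $(v_1^2,v_3)$, and write $\equiv$ for this congruence.

\emph{The first equation in weight 8.}
For $\sigma=-1$,
\begin{align*}
q&\equiv7v_5t^4+(9v_7+2v_1v_5)t^6+\cdots,\\
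\gamma_0&\equiv t^{-1}+\tfrac14v_1t+\tfrac1{64}v_5t^5+\tfrac1{256}v_7t^7+\cdots.
\end{align*}
A term $q_jt^j$ of $q$ contributes $2i(2i-2+j)q_jt^{i+j-2}$ to $M(t^i)$.
Hence
\[
M\gamma_0\equiv(6v_1v_5-36v_7)t^3+O(t^5).
\]
Also $L\gamma_0\equiv-\frac32v_1t^{-1}+O(t^3)$, so $ML\gamma_0\equiv O(t^3)$.
Since $L(t^3)=12t+O(t^3)$,
\begin{equation}\label{eq:first}
[t^1]\,[L,M]\gamma_0\equiv72(v_1v_5-6v_7).
\end{equation}

\emph{The second equation in weight 8.}
We have $\gamma_1\equiv\frac32v_1+\Gamma_4t^4+\Gamma_6t^6+\cdots$, where
\[
\Gamma_4=\tfrac{35}{32}v_5,\qquad \Gamma_6=\tfrac{33}{32}v_7+\tfrac{17}{64}v_1v_5 .
\]
Both operators kill constants, and $\Gamma_4,\Gamma_6$ have weights 6 and 8.
So only the coefficients of weight at most 2 in $L$ and $M$ contribute.
For $\sigma=+1$ we have $q=2t^{-2}-2v_1+\cdots$, and
\begin{align*}
L(t^i)&=i(i-3)t^{i-2}-2iv_1t^i+\cdots,\\
M(t^i)&=8i(i-2)t^{i-4}-8i(i-1)v_1t^{i-2}+\cdots.
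\end{align*}
The constant terms of $LM\gamma_1$ and $ML\gamma_1$ are thus congruent to $192v_1\Gamma_4-384\Gamma_6$ and $1152\Gamma_6-576v_1\Gamma_4$, respectively.
Therefore
\begin{equation}\label{eq:second}
[t^0]\,[L,M]\gamma_1\equiv768(v_1\Gamma_4-2\Gamma_6)=144(3v_1v_5-11v_7).
\end{equation}
The right sides of \eqref{eq:first} and \eqref{eq:second} are independent linear forms in $v_1v_5$ and $v_7$.
Since $v_1\ne0$, the equations \eqref{eq:LM} determine $v_5$ and $v_7$ from $v_1$ and $v_3$.

\emph{Higher weights.}
Let $k\ge9$ be odd and take $\sigma=-1$.
When all $v_j$ vanish, we have $M=0$, $L(t^i)=i(i+1)t^{i-2}$ and $\gamma_0=t^{-1}$, so $L\gamma_0=0$.
The term of $q$ linear in $v_k$ alone is $(k+2)v_kt^{k-1}$.
Hence the coefficient of $t^{k-6}$ in $[L,M]\gamma_0$ is
\[
2(k+2)(5-k)(k-4)(k-3)\,v_k+(\text{a polynomial in }v_1,\ldots,v_{k-2}).
\]
The factor in front of $v_k$ is nonzero, and the lemma follows by induction.
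\end{proof}

\end{document}
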